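# A short proof of type II blow-up for the energy supercritical defocusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Merle, Raphaël, Rodnianski and Szeftel that the energy supercritical defocusing NLS blows up on a finite-codimensional manifold of smooth radial data. Like the original proof, ours starts from the known smooth self-similar Euler profiles. One linear correction of the profile makes the problem semilinear. It is then solved by one unweighted energy estimate and the contraction principle. The resulting manifold is real analytic and contains compactly supported data.

## 1. Introduction

Consider

$$i\partial_tu+\Delta u=|u|^{p-1}u,\qquad x\in\mathbb R^d, \tag{1}$$

with

$$(d,p)\in\{(5,9),(6,5),(8,3),(9,3)\},\qquad \ell=\frac4{p-1},\qquad r^*=\frac{d+\ell}{\ell+\sqrt d}. \tag{2}$$

### Known results

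Merle, Raphaël, Rodnianski and Szeftel [1, Theorem 1.1] proved that there are speeds $r_j\in(2,r^*)$, $r_j\to r^*$, with the following property. For each $r=r_j$, a finite-codimensional manifold of radial data in $H^\infty=\bigcap_mH^m$ leads to blow-up at the origin at a finite time $T$, with

$$\|u(t)\|_{L^\infty}=(c_{p,r,d}+o(1))\,(T-t)^{-\frac1{p-1}\left(1+\frac{r-2}r\right)},\qquad c_{p,r,d}>0. \tag{3}$$

Their proof takes as input the Euler profiles of [2] and treats (1) as a quasilinear system for the phase and modulus. It uses a maximal accretivity theory on a shifted acoustic cone, a hierarchy of weighted energies, pointwise bounds that exclude vacuum, and a Brouwer argument. Cao-Labora, Gómez-Serrano, Shi and Staffilani [3] simplified the top-order energy and allowed non-radial data for $(d,p)=(8,3)$. Theirs is the simplest proof of this type of blow-up that I know, and it is also a quasilinear bootstrap.

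Blow-up at the self-similar rate $(T-t)^{-1/(p-1)}$ was recently obtained for other pairs $(d,p)$ by Buck, Carballeira, Gómez-Serrano and Shi [4], and on $\mathbb T^{12}$ in [5]. That mechanism is different and does not give (3).

### The result

Put

$$\delta=r-2,\qquad \alpha=\frac{2(r-1)}{p-1},\qquad \lambda=(r(T-t))^{1/r}.$$

Let $r_j$ be the speeds of [2]. Let $\rho>0$ and $\Psi$ be the amplitude and phase of the corresponding profile, recalled in Section 2.

**Theorem.** *Assume (2) and let $r=r_j$. There is an integer $n>d/2$ such that, for every sufficiently small $T>0$, there exist*

- *a radial function $u_\star\in C_c^\infty$ and a finite-dimensional real space $W$ of radial $C_c^\infty$ functions,*
- *an open ball $\mathcal B$ about $0$ in $W^\perp\subset H^n_{\rm rad}$, the complement for the real $L^2$ product,*
- *a real analytic map $\Theta:\mathcal B\to W$ with $\Theta(0)=0$,*

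*with the following property. For every $u_0$ in*

$$\mathcal M=\{u_\star+h+\Theta(h):h\in\mathcal B\},$$

*the $H^n$ solution of (1) has maximal existence time $T$, stays bounded away from $x=0$, and satisfies*

$$\big\|\lambda^\alpha u(t,\lambda\,\cdot)-\rho\,e^{i\Psi/\lambda^\delta}\big\|_{L^\infty(\mathbb R^d)}\le C\lambda^{3\delta/4}. \tag{4}$$

*If also $u_0\in H^\infty$, then $u\in C([0,T);H^m)$ for all $m$.*

Estimate (4) gives (3) with $c_{p,r,d}=r^{-\alpha/r}\|\rho\|_{L^\infty}$. Since $u_\star$ and the elements of $W$ are test functions, $\mathcal M\cap H^\infty$ is the graph over $\mathcal B\cap H^\infty$. It is therefore a nonempty submanifold of $H^\infty_{\rm rad}$ of codimension $\dim W$. So the Theorem contains [1, Theorem 1.1].

The main novelty is the proof. It also gives three things not stated in [1]: an analytic manifold in an unweighted Sobolev space, compactly supported data, and the uniform convergence (4) of the complex-valued solution.

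Apart from textbook facts, the only input is the ODE theorem of [2], which is also the input of [1]. Nothing proved in [1] is used.

### Method and credits

In self-similar variables, (1) is semiclassical with parameter $b=\lambda^\delta\to0$. The proof rests on two observations.

1. A perturbation of size $o(b^3)$ in the linearized energy can be treated semilinearly. One linear corrector reduces the error of the profile to almost $b^4$, which is enough.
2. The rescaling alone damps perturbations in $L^\infty$ by the factor $\lambda^\alpha$, and $\lambda^\alpha\le b^5$ in the range (2). So the required decay is available in unweighted spaces, and cutting off the tail of the profile is an admissible perturbation.

We never divide by the solution, so vacuum plays no role.

Several tools come from elsewhere. The scaling, and the use of many derivatives to get dissipativity modulo a compact operator, are from [1]. The linearized energy about a WKB state is that of Chiron and Rousset [6]. Shao, Wei and Zhang [7] corrected an implosion profile to high order before perturbing it, for the wave equation. The finite-rank splitting of Section 8 is due to Chen and Hou [8], and was used for finite-codimensional stability in [9, 10]. Intersections of homogeneous Sobolev spaces were used for blow-up by Glogić [11] and in [4], where the data are also corrected within a finite-dimensional space of test functions.

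## 2. The profile and the change of variables

Write $R=|y|$ and $\Lambda=y\cdot\nabla$. A prime denotes $\partial_R$.

**Profile theorem** ([2], Theorem 1.2 and Lemmas 1.5, 1.6 in the arXiv numbering). *Assume (2). There is a sequence $r_j<r^*$, $r_j\to r^*$, such that for $r=r_j$ the system*

$$\begin{aligned}(w-1)\Lambda w+\ell\sigma\Lambda\sigma+w^2-rw+\ell\sigma^2&=0,\\ \tfrac\sigma\ell\Lambda w+(w-1)\Lambda\sigma+\sigma\big[(1+\tfrac d\ell)w-r\big]&=0\end{aligned} \tag{5}$$

*has a solution on $0<R<\infty$ that tends to $(0,0)$ at infinity. The functions $U=-wy$ and $c=R\sigma$ are smooth on $\mathbb R^d$, and $c>0$. Moreover, with $U':=-w-\Lambda w$,*

$$1+U'-|\nabla c|\ge\kappa>0\quad\text{on }\mathbb R^d. \tag{6}$$

In [2], (6) is stated as positive lower bounds for $1+U'$ and $(1+U')^2-|\nabla c|^2$. This is equivalent because $U'$ is bounded. The construction in [2] includes a numerical check that an explicit series is nonzero for the pairs (2).

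Let $S^{-\theta}$ be the set of smooth $m$ with $|\partial^\mu m|\lesssim_\mu\langle y\rangle^{-\theta-|\mu|}$ for all $\mu$. Near $(0,0)$, system (5) has the form

$$\Lambda w=-rw+O(w^2+\sigma^2),\qquad \Lambda\sigma=\sigma\big(-r+O(|w|+\sigma)\big),$$

with smooth right sides. Hence $\Lambda^i(w,\sigma)=O(R^{-r})$ for all $i$, and $R^r\sigma$ has a positive limit. Thus $w\in S^{-r}$, $U,c\in S^{1-r}$ and $c\approx\langle y\rangle^{1-r}$.

In the four cases, $r^*-2$ is positive and at most $0.011,\ 0.03,\ 0.072,\ 0.2$, while $\ell/2=\frac14,\frac12,1,1$. Discard the finitely many $r_j\le2$. Then $\alpha>\ell/2\ge5(r^*-2)$, so

$$0<5\delta<\alpha\le1+\delta. \tag{7}$$

Define $\rho>0$, $\Psi$ and $q$ by

$$c^2=(p-1)\rho^{p-1},\qquad 2\nabla\Psi=U,\quad\Psi(\infty)=0,\qquad q=\Delta\rho/\rho.$$

Then $\rho\in S^{-\alpha}$, $\rho\approx\langle y\rangle^{-\alpha}$, $\Psi\in S^{-\delta}$ and $q\in S^{-2}$. For real $\phi$, let

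$$\mathcal T_\phi=2\nabla\phi\cdot\nabla+\Delta\phi .$$

This operator is skew-symmetric on $L^2$. We have

$$(\Lambda+\alpha+\mathcal T_\Psi)\rho=0,\qquad(\Lambda+\delta)\Psi+|\nabla\Psi|^2+\rho^{p-1}=0. \tag{8}$$

Indeed, the first identity is a multiple of the second equation of (5). The radial derivative of the second identity is a multiple of the first equation of (5), and its left side vanishes at infinity.

Set

$$\lambda=e^{-\tau},\qquad y=x/\lambda,\qquad b=e^{-\delta\tau},\qquad D=\partial_\tau+\Lambda .$$

Thus $D=\lambda^r\partial_t$ is the $\tau$-derivative at fixed $x$. The time $t=0$ corresponds to a value $\tau_0$, which is large when $T$ is small. Put $b_0=b(\tau_0)$. **Implicit constants never depend on $\tau_0\geq0$.**

For real $\Phi(\tau,y)$ and complex $B(\tau,y)$, the chain rule gives

$$\begin{aligned}&(i\partial_t+\Delta_x)\big(\lambda^{-\alpha}e^{i\Phi/b}B\big)\\&\quad=i\lambda^{-\alpha-r}e^{i\Phi/b}\Big\{(D+\alpha+\mathcal T_\Phi)B-ib\Delta B+\tfrac ib\big[(D+\delta)\Phi+|\nabla\Phi|^2\big]B\Big\}.\end{aligned} \tag{9}$$

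Since $\alpha(p-1)=r+\delta$, the function $u=\lambda^{-\alpha}e^{i\Phi/b}B$ solves (1) if and only if

$$(D+\alpha+\mathcal T_\Phi)B-ib\Delta B+\tfrac ib\big[(D+\delta)\Phi+|\nabla\Phi|^2+|B|^{p-1}\big]B=0. \tag{10}$$

## 3. Function spaces

Fix $s=(d-\delta)/2$. For an integer $n>d/2$, let $X^n$ be the completion of $C_c^\infty$ in the Hilbert norm

$$\|g\|_n^2=\|g\|_{\dot H^s}^2+\|g\|_{\dot H^n}^2,$$

with scalar product $\langle\cdot,\cdot\rangle_n$. Cauchy–Schwarz gives $\|\hat g\|_{L^1}\lesssim\|g\|_n$. So $X^n\subset L^\infty$, and $X^n$ is an algebra by Young's inequality. Also $H^n\subset X^n\subset H^n_{\rm loc}$, derivatives map $X^{n+1}$ to $X^n$, and $e^{it\Delta}$ is a unitary group on $X^n$.

From $\|g(e^{-t}\cdot)\|_{\dot H^j}=e^{(d/2-j)t}\|g\|_{\dot H^j}$ we get

$$\|g(e^{-t}\cdot)\|_n\le e^{\delta t/2}\|g\|_n\qquad(t\ge0). \tag{11}$$

The same scaling shows that, if $g$ and $Dg$ are continuous in $\tau$ with values in $X^n$, then

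$$\langle Dg,g\rangle_{\dot H^j}=\tfrac12\tfrac d{d\tau}\|g\|_{\dot H^j}^2+(j-\tfrac d2)\|g\|_{\dot H^j}^2\qquad(s\le j\le n). \tag{12}$$

**Lemma 1.** *Let $n\ge2d$.*

*(a) If $\theta>\delta/2$, then $S^{-\theta}\subset X^n$.*

*(b) If $m\in X^n$ and $|\mu|\le2$, then $g\mapsto m\partial^\mu g$ is compact from $X^n$ to $\dot H^s$.*

*(c) If $|\mu|<n$ and $|m|\lesssim\langle y\rangle^{-1-(n-|\mu|)}$, then $g\mapsto m\partial^\mu g$ is compact from $X^n$ to $L^2$.*

*(d) If $m_0\in S^0$ and $m_1\in S^{-1}$, then $g\mapsto m_0\cdot\nabla g+m_1g$ is bounded from $X^n$ to $X^{n-1}$.*

*(e) For real $\phi$ and real $g\in X^{n+1}$, we have $|\langle\mathcal T_\phi g,g\rangle_n|\lesssim\|\nabla\phi\|_{n+1}\|g\|_n^2$.*

*Proof.* (a) By (11), the dyadic piece of $m\in S^{-\theta}$ at $\langle y\rangle\approx2^j$ has norm $O(2^{j(\delta/2-\theta)})$. These norms are summable.

(b) We have $\|m\partial^\mu g\|_{n-2}\lesssim\|m\|_n\|g\|_n$. So we may assume $m\in C_c^\infty$, and then Rellich's theorem applies.

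For (c) and (d) we use

$$\|\langle y\rangle^{-\theta}\partial^\mu g\|_{L^2}\lesssim\|g\|_n\qquad\text{if }\theta\ge0,\ |\mu|\le n,\ \theta+|\mu|\ge s. \tag{13}$$

This is clear if $|\mu|\ge s$. Otherwise it follows from Hardy's inequality $\||y|^{-t}g\|_{L^2}\lesssim\|g\|_{\dot H^t}$, valid for $0\le t<d/2$, with $t=s-|\mu|$.

(c) By (13), the part of the operator in $|y|>L$ has norm $O(1/L)$. The rest is compact by Rellich's theorem.

(d) For $j=\lfloor s\rfloor$ and $j=n-1$, the Leibniz rule and (13) give

$$\|\nabla^j(m_0\cdot\nabla g+m_1g)\|_{L^2}\lesssim\sum_{i\le j+1}\|\langle y\rangle^{-(j+1-i)}\nabla^ig\|_{L^2}\lesssim\|g\|_n.$$

Interpolation gives the $\dot H^s$ bound.

(e) The $\dot H^s$ part is bounded by the algebra property of $X^{n-1}$. In the $\dot H^n$ part, skew-symmetry leaves only $[\nabla^n,\mathcal T_\phi]g$. This is a sum of products $\partial^\mu\nabla\phi\,\partial^\nu g$ with $|\mu|+|\nu|=n+1$ and $|\nu|\le n$. Put the factor with the larger of $|\mu|,|\nu|$ in $L^2$ and the other in $L^\infty$. ∎

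By (a), the functions $\rho,\Psi,U,c,q$ and $\nabla\log c$ lie in every $X^n$.

For a Banach space $E$, let $C(E)=C([\tau_0,\infty);E)$, with no boundedness required. Let $C_\gamma(E)$ be the subspace on which the norm $\sup_\tau b^{-\gamma}\|g(\tau)\|_E$ is finite.

The equation $(D+\omega)g=F$ is an ODE at fixed $x$, with solution

$$g(\tau,y)=e^{-\omega(\tau-\tau_0)}g(\tau_0,e^{\tau_0-\tau}y)+\int_{\tau_0}^\tau e^{-\omega(\tau-\tau')}F(\tau',e^{\tau'-\tau}y)\,d\tau'.$$

So $g\in C(X^n)$ whenever $g(\tau_0)\in X^n$ and $F\in C(X^n)$. By (11),

$$\|g\|_{C_\gamma(X^n)}\lesssim b_0^{-\gamma}\|g(\tau_0)\|_n+\|F\|_{C_\gamma(X^n)}\qquad\text{if }\omega\ge5\delta,\ 0<\gamma<4. \tag{14}$$

## 4. The energy estimate

From now on, scalar unknowns are radial and pairs $f=(a,\psi)$ are real. We write $X^n$ also for pairs, and $\mathcal D$ for the radial pairs in $C_c^\infty$. The linearized Euler operator is

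$$\mathcal L_0f=\begin{pmatrix}(D+\alpha+\mathcal T_\Psi)a+(\Delta-q)\psi\\(D+\alpha+\delta+\mathcal T_\Psi)\psi+c^2a\end{pmatrix}.$$

Let $\mathcal H^k$ be the Hilbert space of pairs with $\eta:=ca\in X^k$ and $\psi\in X^{k+1}$, normed by

$$\|f\|_{\mathcal H^k}^2=\|\eta\|_k^2+\|\psi\|_{k+1}^2.$$

The set $\mathcal D$ is dense in $\mathcal H^k$. Call $g$ *regular* if $g\in C(X^{k+3})$ and $Dg\in C(X^{k+1})$.

**Lemma 2.** *For every sufficiently large even $k$, there is a bounded finite-rank operator $K$ on $\mathcal H^k$, with range in $\mathcal D$, such that all regular pairs $f$ satisfy*

$$\tfrac12\tfrac d{d\tau}\|f\|_{\mathcal H^k}^2+5\delta\|f\|_{\mathcal H^k}^2\le\langle(\mathcal L_0+K)f,f\rangle_{\mathcal H^k}. \tag{15}$$

*Moreover, all regular real scalars $z$ satisfy*

$$\tfrac12\tfrac d{d\tau}\|z\|_{k+1}^2+5\delta\|z\|_{k+1}^2\le\langle(D+\alpha+\delta+\mathcal T_\Psi)z,z\rangle_{k+1}+C\|cz\|_k^2. \tag{16}$$

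*Proof.* By (8), $(\Lambda+U\cdot\nabla)c=-(r-1+\frac{p-1}2\Delta\Psi)c$. Therefore

$$\begin{aligned}c(\mathcal L_0f)_1&=(D+\alpha+r-1+\mathcal T_\Psi+\tfrac{p-1}2\Delta\Psi)\eta+c(\Delta-q)\psi,\\(\mathcal L_0f)_2&=(D+\alpha+\delta+\mathcal T_\Psi)\psi+c\eta.\end{aligned}$$

Write

$$\langle\mathcal L_0f,f\rangle_{\mathcal H^k}-\tfrac12\tfrac d{d\tau}\|f\|^2_{\mathcal H^k}=Q_{\rm low}+Q_{\rm top},$$

where $Q_{\rm low}$ collects the $\dot H^s$ terms. We compute modulo *compact forms*, meaning expressions $\langle K_0f,f\rangle_{\mathcal H^k}$ with $K_0$ compact and independent of $\tau$.

*Low order.* Apart from $D$, every term with a variable coefficient gives a compact form, by Lemma 1(b). So by (12), modulo a compact form,

$$Q_{\rm low}=(\alpha+r-1-\tfrac\delta2)\|\eta\|_{\dot H^s}^2+(\alpha+\tfrac\delta2)\|\psi\|_{\dot H^s}^2.$$

*Top order.* For even $j$, put $g_j=\Delta^{j/2}g$ and $g_{j+1}=\nabla g_j$. Then $\|g\|_{\dot H^n}=\|g_n\|_{L^2}$. The Leibniz rule gives

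$$(mg)_k=mg_k+k\nabla m\cdot\nabla g_{k-2}+(\text{terms with at least two derivatives on }m).$$

For radial $h$, we have the identities

$$\begin{aligned}\textstyle\sum_{i,j}\partial_iU_j\,\partial_i\partial_jh&=U'\Delta h+(d-1)\nabla w\cdot\nabla h,\\ \nabla(U\cdot\nabla h)&=(U\cdot\nabla+U')\nabla h,\\ \nabla(\nabla c\cdot\nabla h)&=\Delta h\,\nabla c+\big(c''-\tfrac{d-1}Rc'\big)\nabla h.\end{aligned}$$

Together they yield

$$\begin{aligned}(\mathcal T_\Psi g)_n&\equiv\mathcal T_\Psi g_n+nU'g_n\qquad\text{for }(g,n)=(\eta,k),\ (\psi,k+1),\\(\eta\,\Delta\Psi)_k&\equiv\eta_k\Delta\Psi,\\(c(\Delta-q)\psi)_k&\equiv c\operatorname{div}\psi_{k+1}+k\nabla c\cdot\psi_{k+1},\\(c\eta)_{k+1}&\equiv c\nabla\eta_k+(k+1)\eta_k\nabla c.\end{aligned}$$

Here $\equiv$ omits terms $m\partial^\mu g$, where $(g,n)$ is $(\eta,k)$ or $(\psi,k+1)$, $|\mu|<n$, and $|m|\lesssim\langle y\rangle^{-r-(n-|\mu|)}$. By Lemma 1(c), the omitted terms give compact forms.

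Now use (12), the skew-symmetry of $\mathcal T_\Psi$, and

$$\int c\,(\eta_k\operatorname{div}\psi_{k+1}+\nabla\eta_k\cdot\psi_{k+1})=-\int\eta_k\nabla c\cdot\psi_{k+1}.$$

Modulo a compact form, we obtain

$$Q_{\rm top}=k\int\Big[(1+U')(\eta_k^2+|\psi_{k+1}|^2)+2\eta_k\nabla c\cdot\psi_{k+1}\Big]+\int\big(m_2\eta_k^2+m_3|\psi_{k+1}|^2\big),$$

where

$$m_2=\alpha+r-1-\tfrac d2+\tfrac{p-1}2\Delta\Psi,\qquad m_3=\alpha+\delta+1-\tfrac d2+U'.$$

These two functions are bounded and independent of $k$. By (6), the expression for $Q_{\rm top}$ is at least $(k\kappa-C_0)\int(\eta_k^2+|\psi_{k+1}|^2)$, with $C_0$ independent of $k$.

*Conclusion.* If $k\kappa-C_0\ge\alpha$, we have shown that

$$Q_{\rm low}+Q_{\rm top}\ge\alpha\|f\|^2_{\mathcal H^k}-\langle K_0f,f\rangle_{\mathcal H^k}$$

for some compact $K_0$. Since $\mathcal D$ is dense, there is a finite-rank $K$ with range in $\mathcal D$ and $\|K-K_0\|\le\alpha-5\delta$. This proves (15).

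The computation for $\psi$, without the coupling terms, gives (16) with $\alpha$ in place of $5\delta$ and with $\langle K_1z,z\rangle_{k+1}$ as the last term, where $K_1$ is compact on $X^{k+1}_{\rm rad}$. It remains to see that, for some $C$,

$$|\langle K_1z,z\rangle_{k+1}|\le(\alpha-5\delta)\|z\|_{k+1}^2+C\|cz\|_k^2.$$

If not, there are unit vectors $z^{(i)}$ with $cz^{(i)}\to0$ in $X^k$ and $\|K_1z^{(i)}\|_{k+1}\ge\alpha-5\delta$. Since $c>0$, they tend weakly to $0$. This contradicts the compactness of $K_1$. ∎

Fix an even $k\geq 2d$ such that Lemma 2 holds for both $k$ and $k+6$. From now on, $K$ is the operator belonging to $k$.

## 5. Decaying solutions of the linearized Euler equations

**Lemma 3.** *For all $\gamma\in(0,4)$ outside a finite set, there are a finite-dimensional space $V_\gamma\subset\mathcal D$ and a bounded linear map*

$$\mathcal R_\gamma:C_\gamma(X^{k+7})\to C_\gamma(X^{k+5})$$

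*with $\mathcal L_0\mathcal R_\gamma F=F$ and $(\mathcal R_\gamma F)(\tau_0)\in V_\gamma$. The finite set, the space $V_\gamma$ and the bound on $\mathcal R_\gamma$ do not depend on $\tau_0$.*

*Proof.* Let $\mathcal H=\mathcal H^{k+6}$, and let $\tilde K$ be the corresponding operator from Lemma 2.

*The semigroup.* Eliminating $a$ from $\mathcal L_0f=0$ gives a linear wave equation for $\psi$ with smooth coefficients. Its principal part is $(D+U\cdot\nabla)^2-c^2\Delta$, and its propagation speeds are at most $|y|+C$. So data in $\mathcal D$ have unique global smooth solutions, and these stay in $\mathcal D$. By (15) and density, this flow extends to a strongly continuous semigroup $e^{t\mathcal A}$ on $\mathcal H$.

The set $\mathcal D$ is dense and invariant, so it is a core for $\mathcal A$. For $f\in\mathcal D$ independent of time, $\mathcal Af=-\mathcal L_0f$. Thus (15) says that $\mathcal A-\tilde K+5\delta$ is dissipative, and

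$$\|e^{t(\mathcal A-\tilde K)}\|\le e^{-5\delta t}.$$

By Duhamel's formula, $e^{\mathcal A}-e^{\mathcal A-\tilde K}$ is compact. Hence the spectrum of $e^{\mathcal A}$ in $\{|\zeta|\ge e^{-4\delta}\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.

Exclude those $\gamma$ for which an eigenvalue has modulus $e^{-\gamma\delta}$. Let $\Pi$ be the Riesz projection for $\{|\zeta|>e^{-\gamma\delta}\}$. It is real, has finite rank, and commutes with the semigroup. By the spectral radius formula, there is $\epsilon>0$ such that

$$\|e^{t\mathcal A}(1-\Pi)\|\lesssim e^{-(\gamma\delta+\epsilon)t},\qquad\|e^{-t\mathcal A}\Pi\|\lesssim e^{(\gamma\delta-\epsilon)t}\qquad(t\ge0). \tag{17}$$

By density, $\Pi\mathcal D=\Pi\mathcal H$. Choose $V_\gamma\subset\mathcal D$ such that $\Pi:V_\gamma\to\Pi\mathcal H$ is bijective.

*The solution.* Let $F$ have norm $1$ in $C_\gamma(X^{k+7})$, so that $\|F\|_{\mathcal H}\lesssim b^\gamma$. Define $f_0\in V_\gamma$ and $f=\mathcal R_\gamma F$ by

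$$\Pi f_0=-\int_{\tau_0}^\infty e^{(\tau_0-\tau')\mathcal A}\Pi F(\tau')\,d\tau',\qquad f(\tau)=e^{(\tau-\tau_0)\mathcal A}f_0+\int_{\tau_0}^\tau e^{(\tau-\tau')\mathcal A}F(\tau')\,d\tau'.$$

Then $f_0=O(b_0^\gamma)$ in any norm on $V_\gamma$, and

$$\Pi f(\tau)=-\int_\tau^\infty e^{(\tau-\tau')\mathcal A}\Pi F(\tau')\,d\tau'.$$

So (17) gives $\|\eta\|_{k+6}+\|\psi\|_{k+7}\lesssim b^\gamma$.

To bound $a$ itself, write the first equation as

$$(D+\alpha)a=F_1-\mathcal T_\Psi(\eta/c)-(\Delta-q)\psi.$$

Since $U/c\in S^0$ and $\mathcal T_\Psi(1/c)\in S^{-1}$, Lemma 1(d) bounds the right side in $C_\gamma(X^{k+5})$. Now apply (14) and (7). ∎

Fix exponents outside the exceptional set with

$$\tfrac74<\beta<2,\qquad3<\gamma<\tfrac72.$$

In particular, $\gamma<2\beta$.

## 6. The corrector and the equation for the remainder

Define $a_1,\varphi,A,\Phi$ by

$$(a_1,\rho\varphi)=\mathcal R_\beta(0,b^2\Delta\rho),\qquad A=\rho+a_1,\qquad\Phi=\Psi+\varphi.$$

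By (8) and the identity $(\Delta-q)(\rho\varphi)=\mathcal T_\varphi\rho$, the equations for the corrector are

$$\begin{aligned}(D+\alpha+\mathcal T_\Psi)a_1+\mathcal T_\varphi\rho&=0,\\(D+\delta)\varphi&=b^2q-U\cdot\nabla\varphi-(p-1)\rho^{p-2}a_1.\end{aligned} \tag{18}$$

By (7), $U/\rho\in S^0$ and $U\cdot\nabla(1/\rho)\in S^{-1}$. So Lemma 1(d), applied to $\rho\varphi$, bounds the last right side in $C_\beta(X^{k+4})$. Also $\varphi(\tau_0)$ is $O(b_0^\beta)$ in a fixed finite-dimensional space of test functions. Hence $\varphi,D\varphi\in C(X^{k+4})$.

Since $\nabla(D+\delta)=(D+1+\delta)\nabla$ and $1+\delta>5\delta$, estimate (14) applies to $\nabla\varphi$. Altogether,

$$\|a_1\|_{k+5}+\|\rho\varphi\|_{k+5}+\|\nabla\varphi\|_{k+3}\lesssim b^\beta. \tag{19}$$

Define the real functions

$$\begin{aligned}e_1&=\mathcal T_\varphi a_1,\\ e_2&=|\nabla\varphi|^2+A^{p-1}-\rho^{p-1}-(p-1)\rho^{p-2}a_1,\\ e_3&=e_2A-b^2(\Delta-q)a_1.\end{aligned}$$

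By (19) and the algebra property, all three are $O(b^{2\beta})$ in $X^{k+1}$. Adding (8) and (18) gives

$$(D+\alpha+\mathcal T_\Phi)A=e_1,\qquad(D+\delta)\Phi+|\nabla\Phi|^2+A^{p-1}=b^2q+e_2.$$

Insert $B=A+v$ into (10) and use $(\Delta-q)\rho=0$. The result is

$$(D+\alpha+\mathcal T_\Phi)v-ib(\Delta-q)v+\tfrac ibc^2\operatorname{Re}v=-e_1-\tfrac ib\big(e_3+N(v)\big), \tag{20}$$

where

$$\begin{aligned}N(v)&=e_2v+(p-1)(A^{p-1}-\rho^{p-1})\operatorname{Re}v+N_2(v),\\N_2(v)&=(|A+v|^{p-1}-A^{p-1})(A+v)-(p-1)A^{p-1}\operatorname{Re}v.\end{aligned}$$

Since $p$ is odd, $N_2$ is a polynomial in $A,v,\bar v$. Each of its monomials has degree at least two in $(v,\bar v)$.

Write $v=a+i\psi/b$ and $f=(a,\psi)$. The real part of (20), and $b$ times its imaginary part, form the system

$$(\mathcal L_0+\mathcal P)f=G(f), \tag{21}$$

with

$$\mathcal Pf=\begin{pmatrix}\mathcal T_\varphi a\\\mathcal T_\varphi\psi-b^2(\Delta-q)a\end{pmatrix},\qquad G(f)=\begin{pmatrix}-e_1+b^{-1}\operatorname{Im}N(v)\\-e_3-\operatorname{Re}N(v)\end{pmatrix}.$$

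We measure $f$ in the time-dependent norm

$$\|f\|_*^2=\|f\|_{\mathcal H^k}^2+\|ba\|_{k+1}^2.$$

It satisfies

$$b\|v\|_{k+1}\le\|f\|_*\lesssim\|f\|_{k+1}. \tag{22}$$

Let $\mathcal Y$ be the Banach space of pairs $f\in C(X^{k+1})$ with

$$\|f\|_{\mathcal Y}=\sup_{\tau\ge\tau_0}b^{-\gamma}\|f(\tau)\|_*<\infty.$$

**Lemma 4.** *The map $G:\mathcal Y\to\mathcal Y$ is a continuous polynomial. On a ball of any fixed radius, $G$ and its derivative are $O(b_0^\nu)$, where $\nu=\min(2\beta-\gamma,\gamma-3)>0$.*

*Proof.* Use (22) and the algebra property of $X^{k+1}$.

The constant term has size $O(b^{2\beta})$.

The middle term of $N$ is real, so it is not divided by $b$. The linear part of $G$ is therefore bounded by

$$C(b^{2\beta-1}+b^\beta)\|v\|_{k+1}\lesssim b^{\beta-1}\|f\|_*,$$

and $\beta-1>\nu$.

A term of degree $j\ge2$ comes from a $j$-linear map bounded by

$$Cb^{-1}\prod_{i=1}^j\big(b^{-1}\|f^{(i)}\|_*\big)\le Cb^{j(\gamma-1)-1}\prod_{i=1}^j\|f^{(i)}\|_{\mathcal Y}.$$

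Finally, $j(\gamma-1)-1\ge\gamma+(\gamma-3)$. ∎

## 7. The damped linear Schrödinger equation

**Lemma 5.** *Let $\tau_0$ be large. For $h\in X^{k+1}$ and $F\in\mathcal Y$, the problem*

$$(\mathcal L_0+\mathcal P+K)f=F,\qquad f(\tau_0)=h$$

*has a unique solution $f=\mathcal S(h,F)\in C(X^{k+1})$, and*

$$\|\mathcal S(h,F)\|_{\mathcal Y}\lesssim b_0^{-\gamma}\|h\|_{k+1}+\|F\|_{\mathcal Y}.$$

*Proof.* Put $\tilde v(t,x)=\lambda^{-\alpha}e^{i\Phi/b}(a+i\psi/b)$. By (9), the equation has the form

$$i\partial_t\tilde v+\Delta\tilde v=M(t)\tilde v+\tilde F.$$

The real-linear operator $M(t)$ is built from $K$, dilations, and multiplication by $q$, $c^2$, $e^{\pm i\Phi/b}$ and $(D+\delta)\Phi+|\nabla\Phi|^2$. So it is bounded on $X^{k+1}$ and on $X^{k+3}$, and strongly continuous in $t\in[0,T)$. Duhamel's formula gives existence, uniqueness and continuous dependence in both spaces.

By approximation on compact time intervals, it suffices to prove the estimate when $h\in X^{k+3}$ and $F\in C(X^{k+3})$. Then $f$ is regular.

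Put $z=ba$. The first equation gives

$$(D+\alpha+\delta+\mathcal T_\Psi)z=bF_1-b(Kf)_1-\mathcal T_\varphi z-b(\Delta-q)\psi.$$

Add (15) and (16), and note that $cz=b\eta$. We obtain

$$\begin{aligned}\tfrac12\tfrac d{d\tau}\|f\|_*^2+5\delta\|f\|_*^2\le{}&\|F\|_*\|f\|_*\\&+b\langle(\Delta-q)z,\psi\rangle_{k+1}-b\langle(\Delta-q)\psi,z\rangle_{k+1}\\&-\langle c\mathcal T_\varphi a,\eta\rangle_k-\langle\mathcal T_\varphi\psi,\psi\rangle_{k+1}-\langle\mathcal T_\varphi z,z\rangle_{k+1}\\&-b\langle(Kf)_1,z\rangle_{k+1}+Cb^2\|\eta\|_k^2.\end{aligned}$$

The two Laplacian terms cancel exactly. The rest of the second line, and the fourth line, are $O(b)\|f\|_*^2$.

For the third line, note that

$$c\mathcal T_\varphi a=\mathcal T_\varphi\eta-2(\nabla\varphi\cdot\nabla\log c)\eta.$$

By Lemma 1(e) and (19), that line is $O(b^\beta)\|f\|_*^2$. So for large $\tau_0$,

$$\tfrac12\tfrac d{d\tau}\|f\|_*^2+4\delta\|f\|_*^2\le\|F\|_*\|f\|_*.$$

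Hence

$$\|f(\tau)\|_*\le e^{-4\delta(\tau-\tau_0)}\|f(\tau_0)\|_*+\int_{\tau_0}^\tau e^{-4\delta(\tau-\tau')}\|F(\tau')\|_*\,d\tau'.$$

Since $\gamma<4$, the estimate follows. ∎

## 8. Proof of the Theorem

Let $n=k+1$.

**Step 1: the fixed point.** We look for a solution of (21) of the form

$$f=g+\mathcal R_\gamma Kg,\qquad g\in\mathcal Y.$$

Since $\mathcal L_0\mathcal R_\gamma Kg=Kg$, equation (21) with $g(\tau_0)=h$ is equivalent to

$$g=\mathcal S\Big(h,\ G(g+\mathcal R_\gamma Kg)-\mathcal P\mathcal R_\gamma Kg\Big). \tag{23}$$

The range of $K$ is a finite-dimensional space of test functions. So Lemma 3 gives

$$\|\mathcal R_\gamma Kg\|_{C_\gamma(X^{k+5})}\lesssim\|g\|_{\mathcal Y}.$$

The two derivatives in $\mathcal P$ are thus harmless, and (19) gives

$$\|\mathcal R_\gamma Kg\|_{\mathcal Y}\lesssim\|g\|_{\mathcal Y},\qquad\|\mathcal P\mathcal R_\gamma Kg\|_{\mathcal Y}\lesssim b_0^\beta\|g\|_{\mathcal Y}.$$

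Take $\tau_0$ large and $\|h\|_n<\epsilon_0b_0^\gamma$, with $\epsilon_0$ a small constant. By Lemmas 4 and 5, the right side of (23) maps the closed unit ball of $\mathcal Y$ into the ball of radius $\frac12$, and its derivative in $g$ has norm at most $\frac12$. So it has a unique fixed point there.

The right side of (23) is a continuous polynomial in $(h,g)$. By the analytic implicit function theorem, the fixed point is real analytic in $h$. We have obtained solutions of (21) with

$$\|f\|_{\mathcal Y}\lesssim1,\qquad f(\tau_0)=h+\Gamma(h),$$

where $\Gamma(h)=(\mathcal R_\gamma Kg)(\tau_0)\in V_\gamma$ is real analytic in $h$.

**Step 2: asymptotics.** The function $u=\lambda^{-\alpha}e^{i\Phi/b}(A+v)$ lies in $C([0,T);X^n)$ and solves (1). By (19) and (22),

$$\begin{aligned}\big|\lambda^\alpha u(t,\lambda y)-\rho e^{i\Psi/b}\big|&\le\rho\,|e^{i\varphi/b}-1|+|a_1|+|v|\\&\le b^{-1}|\rho\varphi|+|a_1|+|v|\lesssim b^{\beta-1}+b^\beta+b^{\gamma-1}\lesssim b^{3/4}.\end{aligned}$$

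This is (4).

**Step 3: the manifold.** With $\lambda_0=e^{-\tau_0}$, define

$$J(a,\psi)(x)=\lambda_0^{-\alpha}\big[e^{i\Phi(\tau_0)/b_0}(a+i\psi/b_0)\big](x/\lambda_0).$$

This is a real-linear isomorphism from real radial pairs in $X^n$ onto the complex radial functions $X^n_{\rm rad}$. Since $\Phi(\tau_0)$ is smooth, $W:=JV_\gamma$ consists of test functions.

As $h$ varies in its ball, $\zeta=J\big((A(\tau_0),0)+h\big)$ ranges over a nonempty open set $\mathcal O\subset X^n_{\rm rad}$. The solution of Step 2 has initial value

$$u(0)=\zeta+\tilde\Gamma(\zeta),\qquad\tilde\Gamma(\zeta):=J\Gamma(h)\in W,$$

and $\tilde\Gamma$ is real analytic on $\mathcal O$.

Radial test functions are dense in $X^n_{\rm rad}$, so we may choose $\zeta_0\in\mathcal O\cap C_c^\infty$. Since $H^n$ embeds continuously in $X^n$, there is an open ball $\mathcal B$ about $0$ in $W^\perp\subset H^n_{\rm rad}$ with $\zeta_0+\mathcal B\subset\mathcal O$. Set

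$$u_\star=\zeta_0+\tilde\Gamma(\zeta_0)\in C_c^\infty,\qquad\Theta(\xi)=\tilde\Gamma(\zeta_0+\xi)-\tilde\Gamma(\zeta_0)\quad(\xi\in\mathcal B).$$

Every point of $\mathcal M$ is then the initial value of a solution $u\in C([0,T);X^n)$ that satisfies (4).

**Step 4: regularity.** Let $u_0\in\mathcal M$. Since $X^n$ is an algebra on which $e^{it\Delta}$ is unitary, solutions of (1) that are continuous in $X^n$ are unique. So $u$ coincides with the $H^n$ solution as long as both exist.

If $u_0\in H^m$ with $m\ge n$, Duhamel's formula and the Moser inequality give

$$\|u(t)\|_{H^m}\le\|u_0\|_{H^m}\exp\Big(C_m\int_0^t\|u(t')\|_{L^\infty}^{p-1}dt'\Big).$$

The right side is finite for $t<T$, so $u\in C([0,T);H^m)$. By (4), $|u(t,0)|\sim\rho(0)\lambda^{-\alpha}\to\infty$, so $T$ is the maximal existence time.

Finally, conservation of mass and energy bounds $\|u(t)\|_{H^1}$. The radial Sobolev inequality then gives $|u(t,x)|\le C(u_0)|x|^{-(d-1)/2}$ for all $t<T$. So the origin is the only blow-up point. ∎
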